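\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\bG}{\overline{G}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Stab}{Stab}
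\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Mod $p$ homology below the rank]{Mod $p$ Homology below the Rank\\ for $S$-Arithmetic Groups over Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a global function field of characteristic $p$, and let $\Gamma\subset\SL_r(\cO_S)$ be a principal congruence subgroup. By the work of Garland and Harder, the complex homology of $\Gamma$ vanishes in positive degrees below the dimension $d=(r-1)|S|$ of its building. We prove a counterpart in characteristic $p$, in the same range of degrees. Enlarging $S$ induces a surjection on $H_i(\Gamma,\FF_p)$ for all $i<d$, and an isomorphism if finitely many places are avoided. Hence the Hecke action below the rank is trivial at almost all places. The range is optimal. On the way we prove a vanishing theorem below the rank for generic algebraic coefficients.
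\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be the function field of a smooth, projective, geometrically irreducible curve $C$ over a finite field $\FF_q$ of characteristic $p$. For a place $x$ we write $K_x$ for the completion and $\cO_x$ for its valuation ring, and we fix a uniformizer $\varpi_x\in K$. Let $S$ be a finite non-empty set of places and $\cO_S$ the ring of $S$-integers. For $r\ge2$ and an effective divisor $N\neq0$ prime to $S$ put
\[\Gamma_S(N):=\ker\big(\SL_r(\cO_S)\to\SL_r(\cO_S/N)\big).\]
This group acts on the product $\cB=\prod_{v\in S}\cB_v$ of the Bruhat-Tits buildings at the places in $S$. The dimension of $\cB$ is the total rank
\[d:=(r-1)|S|.\]

The following is known about the homology of $\Gamma=\Gamma_S(N)$.
\begin{enumerate}
\item One has $H_i(\Gamma,\mathbb C)=0$ for $0<i<d$. This is Harder's extension \cite{harder} of Garland's vanishing theorem \cite{garland}. So all non-trivial Hecke eigensystems in characteristic zero occur in degree $d$.
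\item The group $H_i(\Gamma,\FF_p)$ is finite for $i<d$, by the Rank Theorem of Bux-K\"ohl-Witzel \cite{bkw}. It is infinite for $i=d$, by a theorem of Wortman \cite{wortman}.
\item If $d\ge2$, then $H_1(\Gamma,\FF_p)$ is the first homology of the congruence completion, by the congruence subgroup property \cite{bms,serre}.
\item If $|S|=1$, then B\"ockle and Chinthalagiri Venkata \cite{bv} identify the $\Gamma$-unstable part of $\cB$ with the Tits building, up to homotopy. They deduce that the complex of $\Gamma$-stable chains resolves the Steinberg module, which lies in degree $d$.
\end{enumerate}

Coefficients of characteristic $p$ are the ones that occur in the theory of Drinfeld modular forms, and the Hilbert space methods behind (1) do not apply to them. The statement (1) is in fact false for $\FF_p$, because of the classes that come from the congruence completion. One can ask instead whether all classes below the rank behave like those under Hecke operators. We show that they do.

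\begin{theorem*}(see Theorem \ref{T:main})
Let $i<d$. For every finite set $S'\supset S$ prime to $N$, the map
\[H_i(\Gamma_S(N),\FF_p)\longrightarrow H_i(\Gamma_{S'}(N),\FF_p)\]
is surjective. There is a finite set of places $\Sigma$ such that it is bijective whenever $S'\setminus S$ avoids $\Sigma$.
\end{theorem*}

Thus, for almost all $x$, every Hecke operator of $\SL_r(K_x)$ acts below the rank by its degree. There is no condition on $q$, $r$ or $C$. By (2), the map is never injective for $i=d$ and $S'\ne S$. Degree one is covered by (3). For $\SL_r(\ZZ)$, Calegari and Emerton \cite{ce} proved a similar triviality of the Hecke action when $r$ is large compared with $i$. Here $r$ is fixed and the range grows with $S$. We do not prove the stronger statement that $H_i(\Gamma,\FF_p)$ equals the homology of the congruence completion.

The main ingredient is a vanishing theorem of independent interest. Let $L$ be a field, $\iota_1,\ldots,\iota_m:K\to L$ field embeddings, and $V_1,\ldots,V_m$ finite dimensional algebraic representations of $\GL_r$ over $L$. Call $\iota_j$ \textit{isolated} if $\iota_j\neq\iota_{j'}^{p^e}$ for all $j'\ne j$ and $e\in\ZZ$. We call the representation $V=\bigotimes_jV_j\circ\iota_j$ of $\GL_r(K)$ \textit{generic} if there is a set $J$ of $(r-1)^2|S|$ indices such that
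\begin{itemize}
\item[(a)] for $j\in J$, the embedding $\iota_j$ is isolated and $V_j=\bigwedge^{a_j}L^r$ with $0<a_j<r$;
\item[(b)] the fields $\iota_j(K)$, $j\in J$, generate a field of transcendence degree $|J|$.
\end{itemize}

\begin{theorem*}(see Theorem \ref{T:generic})
If $V$ is generic, then $H_i(\Gamma,V)=0$ for all $i<d$ and all congruence subgroups $\Gamma\subset\SL_r(\cO_S)$.
\end{theorem*}

To prove this, we choose an absolute value on $L$ that makes some $\iota_j$ continuous at each $v\in S$. We then fill cycles by infinite chains that converge for this absolute value. Each factor $\cB_v$ contributes $r-1$ degrees of vanishing.

The passage to trivial coefficients has two steps. First, a class that is ordinary at a place $x\notin S$ deforms over a locus of bounded codimension in weight space. In characteristic $p$ weight space has infinite dimension, so this locus contains generic weights. Hence there are no ordinary classes below the rank. Second, the possibility that all Hecke eigenvalues at $x$ vanish has to be excluded for almost all $x$. Here we separate stable and unstable cells as in \cite{bv}.

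Several of the tools have predecessors. Ordinary parts and the bound for their codimension come from Hida theory \cite{hida}. The maps $\Phi_a$ in \S4 are variants of those of Quillen and Grayson \cite{grayson}. The case distinction in Lemma \ref{L:characters} parallels the description of $\Sigma$-invariants of Borel groups in \cite{schesler}. Lemma \ref{L:abstract} adapts the use of scalars in \cite{ns}, and Proposition \ref{P:koszul} is in the spirit of Xue's finiteness theorem \cite{xue}. For vanishing below the rank with Banach coefficients in characteristic zero, see Bader-Sauer \cite{bs}.

\subsection{Outline of the paper.} In \S2 we collect facts on polynomial maps and fix the adelic notation. In \S3 we use Hecke operators to control the cusps. \S4 is local and treats infinite chains on one building. In \S5 we prove the vanishing theorem for generic coefficients. Surjectivity in the main theorem is shown in \S6, and injectivity in \S7.

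\section{Preliminaries}

Let $k:=\overline\FF_p$, and let $\Omega$ be the completion of an algebraic closure of $\FF_p((T))$. In estimates, $c$ and $\varepsilon$ denote positive constants that may change from line to line.

\subsection{Polynomial maps}

A map $f:A\to B$ of $\FF_p$-vector spaces is \textit{polynomial of degree $\le n$} if it is killed by every product of $n+1$ difference operators $\Delta_yf(t):=f(t+y)-f(t)$. Products and compositions of polynomial maps are polynomial, with the usual bounds for the degree. For linearly independent $y_0,\ldots,y_n\in A$ and $y_J:=\sum_{i\in J}y_i$ one has
\begin{equation}\label{E:diff}
f(t)=-\sum_{J\ne\emptyset}(-1)^{|J|}f(t+y_J),
\end{equation}
and none of these $y_J$ is zero. So if $A$ is infinite, $f$ is determined by its restriction to $A\setminus\{0\}$. Summation over the line $\FF_py$ is the operator $\Delta_y^{p-1}$. Hence
\begin{equation}\label{E:sum}
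\sum_{y\in\Lambda}f(t+y)=0\quad\text{for every finite subspace $\Lambda\subset A$ of dimension $>n$.}
\end{equation}

\begin{lem}\label{L:abelian}
Let $A$ be an $\FF_p$-vector space.
\begin{itemize}
\item[(i)] The map $\End(A)\to\End(H_j(A,\FF_p))$ is polynomial of degree $\le j$.
\item[(ii)] The transfer to a proper subgroup of finite index is zero on $H_*(A,\FF_p)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) A $(j+1)$-fold difference factors through those K\"unneth components of $H_j(A\times A^{j+1},\FF_p)$ that have positive degree in each of the last $j+1$ factors. There are none. (ii) The inclusion of the subgroup is split injective on homology, and its composition with the transfer is multiplication by the index.
\end{proof}

\begin{lem}\label{L:monomial}
Let $F$ be an infinite field, $\iota_1,\ldots,\iota_m:F\to\Omega$ embeddings, and $e_j\in\ZZ$. Suppose that $e_j\ne0$ for at least $n+1$ isolated $\iota_j$. Then $t\mapsto\prod_j\iota_j(t)^{e_j}$ does not extend from $F^\times$ to a polynomial map of degree $\le n$ on $F$.
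\end{lem}

\begin{proof}
Write the function as $\prod_{i=1}^l\tau_i^{n_i}$ with isolated embeddings $\tau_i$ and $n_i\in\ZZ$. We may assume $n_i\ne0$ for $i\le n+1$. An algebraic relation among the additive maps $\tau_i$ would give an additive one, by Artin's theorem \cite[VI, \S12]{lang}. That contradicts the linear independence of the distinct characters $\tau_i^{p^e}$. So $(\tau_i)_i$ has Zariski dense image in $\Omega^l$.

If the lemma failed, all $(n+1)$-fold differences of the rational function $\prod X_i^{n_i}$ on $\Omega^l$ would therefore vanish. But its difference along the first $n+1$ coordinate axes is a monomial times $\prod_{i\le n+1}((X_i+Y_i)^{n_i}-X_i^{n_i})\neq0$.
\end{proof}

\subsection{The adelic complex}

Let $G:=\GL_r$ and $G_v^0:=\{g\in G(K_v)\mid\det g\in\cO_v^\times\}$. Let $U_S(N)\subset G(\Ad)$ be the product of the $G_v^0$ for $v\in S$ and of the principal congruence subgroups of level $N$ in $G(\cO_x)$ for $x\notin S$. By $U$ we denote either $U_S(N)$, or its subgroup with an Iwahori factor at one place outside $S$ and $N$. Let $\zeta$ be the scalar matrix $\varpi_y\in G(K_y)$ for some place $y$, and put $\bG:=G(\Ad)/\zeta^\ZZ$.

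By strong approximation, the $G(K)$-orbits on $\bG/U$ are classified by the determinant. They form a finite set that does not change when $S$ grows. The stabilizer of $gU$ is the $S$-arithmetic subgroup $\Gamma_g:=G(K)\cap gUg^{-1}$ of $\SL_r(K)$, which does not depend on $\zeta$. For a $G(K)$-module $M$ put
\[H_i(U,M):=H_i(G(K),\ZZ[\bG/U]\otimes M)=\bigoplus_gH_i(\Gamma_g,M).\]
The groups $\Gamma_g$ are of type $F_{d-1}$ by \cite{bkw}. So $H_i(U,M)$ is finite dimensional if $M$ is finite dimensional and $i<d$.

For $v\in S$ fix a complete lattice chain $(L^0_i)_{i\in\ZZ}$ in $K_v^r$ with $L_i^0\subset L_{i+1}^0$ and $L^0_{i+r}=\varpi_v^{-1}L^0_i$. A \textit{type} $\tau$ is a family of non-empty subsets $\tau_v\subset\ZZ/r$. Let $U_\tau\subset U$ be the stabilizer of the $L_i^0$ with $i\in\tau_v$, for all $v\in S$. The sets $\bG/U_\tau$ are the cells of a polysimplicial complex $\cX$, a disjoint union of copies of $\cB$ indexed by $\bG/U$. Up to $\zeta$, a cell consists of a lattice at each $x\notin S$, a level structure, and an indexed lattice chain $(L_i)_{i\in\tau_v}$ at each $v\in S$. Faces are obtained by forgetting indices. If $P_\bullet$ is a free resolution of $\ZZ$ over $G(K)$, then $H_*(U,M)$ is the homology of
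\[C(U,M):=P_\bullet\otimes_{G(K)}\big(C_\bullet(\cX)\otimes M\big).\]
We use the same notation if $M$ is a module over one factor $U_x$, $x\notin S$. In that case $C_\bullet(\cX)\otimes M$ is replaced by $\bigoplus_\tau\ZZ[\bG]\otimes_{U_\tau}M$.

For $y$ outside the level and $0<a<r$, let $T_{y,a}$ be the Hecke operator on $\ZZ[\bG/U]$ given by the double coset of $\diag(\varpi_y^{-1}1_a,1_{r-a})$. These operators commute. If $y\in S$, then $T_{y,a}$ is a translation, and hence invertible. If $y\notin S$, it sends the lattice $L_y$ to the sum of the lattices $L_y\subset L'\subset\varpi_y^{-1}L_y$ with $L'/L_y$ of length $a$. By the same rule it then acts on $C(U,M)$.

\section{Hecke operators near the cusps}

A vertex of $\cX$ determines a rank $r$ vector bundle $E$ on $C$ with generic fiber $K^r$, up to twist; cf.~\cite[\S3.2]{bv}. Its normalized Harder-Narasimhan polygon $h_E$ is the concave envelope of the points $(\rk E',\deg E'-\rk E'\cdot\deg E/r)$ for $E'\subset E$. For a cell $\sigma$ let $h_\sigma$ be the average of the polygons of its vertices. We call
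\[\delta(\sigma):=\sum_{b=1}^{r-1}h_\sigma(b)\]
the \textit{depth} of $\sigma$. The \textit{gap} of a polygon $h$ at $a$ is $2h(a)-h(a-1)-h(a+1)$. The depth is comparable with the largest gap, and the polygons of the vertices of a cell differ by a bounded amount.

We recall two facts from reduction theory. A bundle splits at every large gap, so the number of $G(K)$-orbits of cells of depth $\le t$ is bounded by a polynomial in $t$. Stabilizers of cells are finite, and Riemann-Roch at the largest gap gives $|\Stab(\sigma)|\ge c^{-1}e^{\varepsilon\delta(\sigma)}$. Summing over orbits, we get
\begin{equation}\label{E:tail}
\sum_{\delta(\sigma)\ge t}|\Stab(\sigma)|^{-1}\le ce^{-\varepsilon t}.
\end{equation}

Let $Y$ be a finite set of places outside $S$ and the level. If $M$ is a $U_x$-module, assume $x\notin Y$. Given scalars $t_{y,a}$, let $\cK$ be the Koszul complex on $C(U,M)$ of the operators $T_{y,a}-t_{y,a}$ for $y\in Y$ and $0<a<r$. Its summands are indexed by pairs $(\sigma,J)$ of a cell and a set of pairs $(y,a)$. Put $\omega_a(b):=\min(a,b)-ab/r$. We attach to $(\sigma,J)$ the polygon and the \textit{height}
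\[h:=h_\sigma+\sum_{(y,a)\in J}\deg(y)\,\omega_a,\qquad\sum_bh(b)+c_0\dim\sigma.\]
Here the integer $c_0$ is so large that passing to a proper face lowers the height. Heights have bounded denominators.

\begin{prop}\label{P:koszul}
The height defines an increasing filtration of $\cK$ by subcomplexes. There is a $t_0$ such that the graded pieces of height $>t_0$ have no homology in degrees $<|Y|$.
\end{prop}

\begin{proof}
If $E'$ occurs in $T_{y,a}E$, then $h_{E'}\le h_E+\deg(y)\omega_a$. This gives the first claim. Suppose that $h_E$ has a positive gap at $a$, and let $W\subset K^r$ be the generic fiber of the corresponding subbundle. Then equality holds if and only if $E'$ arises by the modification
\begin{equation}\label{E:modify}
L_y\longmapsto L_y+\varpi_y^{-1}(L_y\cap W).
\end{equation}

The differential of a graded piece consists of that of $P_\bullet$ and of the terms of the $T_{y,a}$ for which equality holds. So the piece splits according to $h$ and the type. If the height is large, then $h$ has a large gap at some $a$, and so do all vertices that occur. Filter further by the number of pairs $(y,b)\in J$ with $b\ne a$. Then, of the Hecke operators, only the maps \eqref{E:modify} remain.

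The fiber $F_y$ of \eqref{E:modify} over a lattice $L'$ is the non-empty set of complements to the image of $L'\cap W$ in $L'/\varpi_yL'$. It does not depend on the other places. As the gap is large, passing to any of these preimages lowers the polygon by exactly $\deg(y)\omega_a$. So before applying $P_\bullet\otimes_{G(K)}-$, we have a direct sum of non-negative shifts of complexes
\[M\otimes\bigotimes_{y\in Y}\big[\ZZ[F_y]\to\ZZ\big].\]
These have homology only in degree $|Y|$, and the claim follows.
\end{proof}

\begin{cor}\label{C:finite}
If $M$ is finitely generated over a noetherian coefficient ring, then so is $H_j(\cK)$ for $j<|Y|$.
\end{cor}

\begin{proof}
It is a quotient of $H_j(\cK_{\le t_0})$. The complex $\cK_{\le t_0}$ has a finite filtration whose pieces compute the homology of finite groups with coefficients in $M$.
\end{proof}

Now let $V$ be a finite dimensional normed $\Omega$-vector space. Let $\rho$ be a continuous representation of $G(\Ad)$ on $V$ that factors through finitely many places, and choose $\zeta$ away from these. We regard $V$ as a $G(K)$-module, and put
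\[|w|_\sigma:=\max_{g\in\sigma}|\rho(g)^{-1}w|\quad\text{for a cell }\sigma\in\bG/U_\tau.\]
After expanding in a basis of $P_\bullet$, the norm and the depth of a chain in $C(U,V)$ are defined as the maximum over its terms.

\begin{cor}\label{C:growth}
Suppose that $H_*(U,V)$ is non-zero in some degree $<d$, and let $i$ be the least such degree. Then there is a linear form $\lambda\ne0$ on $H_i(U,V)$ such that $|\lambda(z)|\le c^{t+1}|z|$ for all cycles $z$ of depth $\le t$.
\end{cor}

\begin{proof}
Choose $Y$ with $|Y|>d$ away from the places of $\rho$. As $H_i(U,V)$ is finite dimensional, we can choose $t_{y,a}\in\Omega$ such that its quotient by all $T_{y,a}-t_{y,a}$ is non-zero. This quotient is $H_i(\cK)$. Let $\lambda\neq0$ be a linear form on it.

Modifications at $Y$ do not change the norms $|\cdot|_\sigma$. So the proof of Proposition \ref{P:koszul} also applies to the unit balls of the graded pieces. The differential of $\cK$ is bounded. Hence an $i$-cycle of height $>t_0$ is homologous to one of smaller height, and the norm grows at most by a constant factor. After $O(t+1)$ steps, $z$ is moved into $\cK_{\le t_0}$.

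On $\cK_{\le t_0}$ every cohomology class is represented by a bounded cocycle. This holds for a finite group, which has a free resolution of finite type, and it follows for $\cK_{\le t_0}$ by the five lemma. Applying it to $\lambda$ finishes the proof.
\end{proof}

\section{Tame chains on the Bruhat-Tits building}

In this section $F=K_v$, with valuation ring $\cO$ and uniformizer $\varpi$. We put $\cG:=\SL_r(F)$ and $X:=\cB_v$, and fix a vertex $o$. Let $V=\bigotimes_jV_j\circ\iota_j$, where the $V_j$ are algebraic representations of $\GL_r$ and the $\iota_j:F\to\Omega$ are continuous embeddings. Choose norms $|\cdot|_\sigma$ on $V$, indexed by the simplices of $X$, with $|gw|_{g\sigma}=|w|_\sigma$ for $g\in\cG$.

\begin{defi}
A possibly infinite chain $\sum_\sigma\sigma\otimes w_\sigma$ is \textbf{tame} if there is a $c$ with the following property. For all $R\ge1$, there are at most $cR^c$ simplices with $|w_\sigma|_\sigma\ge e^{-R}$, and they lie within distance $cR^c$ of $o$. Tame chains form a complex of $\cG$-modules $\hC(X,V)$.
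\end{defi}

We use two remarks to construct operators on $\hC$. First, suppose that an operator sends $\sigma\otimes w$ to a chain of norm $\le c|w|_\sigma$. Suppose also that the number of its terms of norm $\ge e^{-R}|w|_\sigma$, and their distance from $o$, are bounded by a polynomial in $R+\dist(o,\sigma)$. Then the operator extends to tame chains.

Second, balls in $X$ are contractible. Consider a map from the vertices of a finite dimensional polysimplicial complex to those of $X$ that takes each cell to a set of uniformly bounded diameter. By acyclic carriers it extends to an integral chain map, supported within bounded distance of these sets. Two such maps at bounded distance are joined by a homotopy of the same kind.

\subsection{The action on the homology}

Let $W_a\subset F^r$ be the span of the first $a$ basis vectors, and let $B\subset\cG$ be the stabilizer of this flag. Let $A_a=\Hom(F^r/W_a,W_a)$ be the unipotent radical of the stabilizer of $W_a$, and put
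\[z_a(t):=\diag(t^{r-a}1_a,\,t^{-a}1_{r-a}).\]
A complete $B$-stable flag of $V$, with the induced norms, gives a finite $B$-stable filtration of $\hC(X,V)$. Its graded pieces are complexes $\hC(X,\chi)$ for continuous characters $\chi$ of the diagonal torus.

\begin{lem}\label{L:characters}
For each $\chi$, one of the following holds.
\begin{itemize}
\item[(i)] $H_j(\hC(X,\chi))=0$ for $j\le r-2$.
\item[(ii)] For some $0<a<r$, the group $A_a$ acts trivially on $H_*(\hC(X,\chi))$, the element $z_a(t)$ acts by $\chi(z_a(t))$, and $|\chi(z_a(t))|=1$ for all $t\in F^\times$.
\end{itemize}
\end{lem}

\begin{proof}
Write $|\chi(\diag(t_i))|=\exp\sum_i\nu_i\val(t_i)$ with $\sum\nu_i=0$, and put $m_a:=\nu_1+\ldots+\nu_a$. For a lattice $L$ define $n_i(L)$ by $(L\cap W_i)/(L\cap W_{i-1})=\varpi^{-n_i(L)}\cO$. The group $B$ has finitely many orbits on $X$. So the norm on the line $\chi$ near $L$ equals $\exp\sum_i\nu_in_i(L)$, up to a bounded factor.

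The map
\[\Phi_a(L):=L+\varpi^{-1}(L\cap W_a)\]
is simplicial and moves each vertex to a neighbour. It adds $m_a$ to $\sum\nu_in_i$. Choose a homotopy $D$ as above with $\partial D+D\partial=1-\Phi_a$. Then $D_n:=\sum_{i<n}D\Phi_a^i$ satisfies $\partial D_n+D_n\partial=1-\Phi_a^n$.

\underline{\textit{Case 1: some $m_a<0$.}} The $D_n$ converge to a contraction of $\hC(X,\chi)$. So (i) holds.

\underline{\textit{Case 2: $m_a=0$ for some $0<a<r$.}} Then $|\chi(z_a(t))|=1$. For $n\ge c(1+\dist(o,L))$, the lattice $\Phi_a^nL$ is the direct sum of $\varpi^{-n}(L\cap W_a)$ and the projection of $L$ to the standard complement of $W_a$. Let $g$ be an element of $A_a$, or $g=z_a(t)$. It follows that there is an $e\in\ZZ$ such that $\Phi_a^ng\sigma=\Phi_a^{n+e}\sigma$ for $n\ge c(1+\dist(o,\sigma))$, where $c$ depends on $g$.

Write $g_*$ for the action of $g$ on simplices alone. On $\sigma$, the operators $D_ng_*-D_{n+e}$ are independent of $n$ in this range. Their norms are bounded because $m_a=0$. So they define a homotopy between $g_*$ and $1$ on $\hC(X,\chi)$. Since $g$ acts by $\chi(g)g_*$, we get (ii).

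\underline{\textit{Case 3: $m_a>0$ for all $0<a<r$.}} We first choose a line $\ell_x\subset F^r$ for every vertex $x$, with the following property for some $\varepsilon>0$.
\begin{itemize}
\item[$(*)$] If $\sigma$ is a simplex with $b\le r-1$ vertices, and $L$ represents one of them, then generators of the $L\cap\ell_x$, $x\in\sigma$, have determinant of absolute value $\ge\varepsilon$ in $L/(L\cap W_{r-b})$.
\end{itemize}
To do so, enumerate the vertices and choose the lines in turn. A vertex $x=\langle L\rangle$ is the last vertex of boundedly many such $\sigma$. For each of them the determinant is a linear form in the generator of $L\cap\ell_x$. By $(*)$ for $\sigma\setminus\{x\}$, the norm of this form is bounded below. Given boundedly many linear forms of norm $1$, some primitive vector keeps them all uniformly away from $0$, by a comparison of Haar measures. This gives $(*)$ with constants that depend only on $b$.

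For $\sigma$ and $L$ as in $(*)$, and $t\in\ZZ_{\ge0}^\sigma$, put
\[L[t]:=L+\sum_{x\in\sigma}\varpi^{-t_x}(L\cap\ell_x).\]
Let $t_{(1)}\ge\ldots\ge t_{(r)}=0$ be the $t_x$ in decreasing order, padded with zeros. Apply $(*)$ to the faces of $\sigma$ and take minors. In $F^r/W_{r-b}$, the image of $L$ then has colength $t_{(1)}+\ldots+t_{(b)}+O(1)$ in the image of $L[t]$. So passing from $L$ to $L[t]$ changes $\sum\nu_in_i$ by
\begin{equation}\label{E:decay}
-\sum_{b=1}^{r-1}(t_{(b)}-t_{(b+1)})\,m_{r-b}+O(1)\le-\varepsilon\max_xt_x+O(1).
\end{equation}

Let $Z$ be the union of the spaces $\sigma\times\RR_{\ge0}^\sigma$ for $\dim\sigma\le r-2$, with the orthants divided into unit cubes. The map $(L,t)\mapsto L[t]$ extends to a chain map $\psi$ from $Z$ to $X$ that is the identity for $t=0$. Let $e_x$ be the ray in direction $x$, oriented so that its boundary is the origin. For $x_0<\ldots<x_j$ put
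\[\kappa[x_0,\ldots,x_j]:=(-1)^j\sum_{i=0}^j[x_0,\ldots,x_i]\times e_{x_i}\times\cdots\times e_{x_j}.\]
The usual computation for a prism shows that $(\partial\kappa+\kappa\partial)(\sigma)=\sigma\times\{0\}$. By \eqref{E:decay}, the operator $\psi\kappa$ extends to tame chains. It is a contraction in degrees $\le r-2$, so (i) holds.
\end{proof}

\begin{prop}\label{P:trivial}
The group $\cG$ acts trivially on $H_j(\hC(X,V))$ for $j\le r-2$.
\end{prop}

\begin{proof}
Let $H$ be the quotient of this homology group by its $\cG$-invariants, and suppose $H\ne0$. As $\cG$ is perfect, $H^\cG=0$. The module $H$ has a finite $B$-stable filtration whose non-zero pieces are as in Lemma \ref{L:characters}(ii). The highest root group lies in every $A_a$. So a fixed power of its augmentation ideal kills $H$, and the same holds for its conjugates. The lowest non-zero step of the filtration gives an index $a$ and a vector $0\ne w\in H^{A_a}$ with $z_a(t)w=\mu(t)w$. Here $\mu$ is a continuous character with $|\mu|=1$.

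Let $\beta$ be a root in $A_a$, with subgroup $\cG_\beta\simeq\SL_2(F)$ and coroot $\beta^\vee$. For $w'\in H^{A_a}$ define $f:F^2\setminus\{0\}\to H$ by $f(ge_1):=gw'$ for $g\in\cG_\beta$. An affine line that misses $0$ is an orbit of a conjugate of a root group. So $f$ is polynomial of bounded degree on all these lines.

By \eqref{E:diff} along vertical lines, $t\mapsto f(t,0)$ extends to a polynomial map on $F$. We use this to define $f(0)$. By \eqref{E:diff} along horizontal lines, $f$ is then also polynomial on the vertical axis. Thus $f$ is polynomial of bounded degree in each variable, and so it is polynomial on $F^2$. The identity $f(gu)=gf(u)$ therefore extends to $u=0$, so that $f(0)$ is $\cG_\beta$-invariant.

Since $\beta^\vee(t)w'=f(t,0)$, the operators $\beta^\vee(t)$ on $H^{A_a}$ extend to a polynomial family on $F$. The image of $\beta^\vee(0)$ is fixed by $\cG_\beta$. By \eqref{E:diff}, all these operators commute as $\beta$ varies.

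Now $z_a=\prod_\beta\beta^\vee$. So $\mu$ extends to a polynomial map on $F$, and $\mu(0)w=\prod_\beta\beta^\vee(0)w$. By \eqref{E:diff} the extension is continuous at $0$, and hence $|\mu(0)|=1$. It follows that $w$ is fixed by all $\cG_\beta$. These groups generate $\cG$, which contradicts $H^\cG=0$.
\end{proof}

\subsection{An equivariant homotopy}

For the rest of this section assume that at least $(r-1)^2$ of the $\iota_j$ are isolated and have $V_j=\bigwedge^{a_j}\Omega^r$ with $0<a_j<r$.

\begin{lem}\label{L:abstract}
The homology of the discrete group $\cG$ satisfies $H_j(\cG,V)=0$ for $j\le r-2$.
\end{lem}

\begin{proof}
The augmented complex of tuples of independent lines in $F^r$ is exact in degrees $\le r-2$, since a cycle can be coned off by a line in general position. So it suffices to prove the claim for the stabilizer $Q$ of the first $n$ coordinate lines, where $1\le n\le r-1$.

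Write $Q=Q'\ltimes A$ with $A=\Hom(F^{r-n},F^n)$ and $Q'$ block diagonal. The elements $z_1(t)$ are central in $Q'$. They act on the first row of $A$ by $t^r$, and trivially on the other rows. Filter $V$ so that on each piece $V''$ the group $A$ acts trivially and $z_1(t)$ acts by a scalar $\mu(t)=\prod\iota_j(t)^{e_j}$. For the distinguished indices, $e_j\in\{r-a_j,-a_j\}$ is non-zero.

A central element acts trivially on $H_*(Q',H_l(A,\FF_p)\otimes V'')$. Suppose this homology is non-zero for some $l\le r-2$. Then $\mu^{-1}$ is polynomial of degree $\le r(r-2)<(r-1)^2$, by Lemma \ref{L:abelian}(i). This contradicts Lemma \ref{L:monomial}. The Hochschild-Serre spectral sequence finishes the proof.
\end{proof}

Let $E_j(\cG):=\ZZ[\cG^{j+1}]$ be the standard resolution. Choose an equivariant chain map $E(\cG)\to C(X)$ that lifts the identity of $\ZZ$ and is Borel in the group variables. It induces $\alpha:E(\cG)\otimes V\to C(X)\otimes V\subset\hC(X,V)$. Below, measurable means universally measurable in the group variables.

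\begin{prop}\label{P:homotopy}
There are measurable $\cG$-equivariant linear maps $\eta_j:E_j(\cG)\otimes V\to\hC_{j+1}(X,V)$, for $j\le r-2$, such that $\partial\eta+\eta\partial=\alpha$ in degrees $\le r-2$.
\end{prop}

\begin{proof}
Let $Q_\bullet:=(E(\cG)\otimes V)_\cG$. We identify $Q_j$ with the span of the tuples that begin with $1$. By Lemma \ref{L:abstract} there is a contraction $s$ of $Q_\bullet$ in degrees $\le r-2$.

Suppose that $\eta_0,\ldots,\eta_{j-1}$ are given. Then $\xi:=\alpha-\eta_{j-1}\partial$ takes values in cycles. By Proposition \ref{P:trivial}, its class is a map $[\xi]:Q_j\to H_j(\hC(X,V))$. This map vanishes on boundaries, so $[\xi]=[\xi]s\partial$. Add to $\eta_{j-1}$ the equivariant extension of $\xi s$. As $\xi s$ takes values in cycles, the identity in degree $j-1$ is preserved. The new $\xi$ takes values in boundaries. We define $\eta_j$ by choosing preimages on a basis of $Q_j$.

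The field $\Omega$ is separable. So the terms of $Q_\bullet$ and $\hC(X,V)$ are standard Borel groups, with Borel differentials. By the Jankov-von Neumann theorem \cite[18.1]{kechris}, a Borel map of standard Borel spaces has a universally measurable section over its image. We use such sections for the choices in $s$ and $\eta_j$.
\end{proof}

\section{Vanishing for generic coefficients}

\begin{thm}\label{T:generic}
Let $V$ be generic and $i<d$. Then $H_i(U_S(N),V)=0$ for all $N$. Consequently $H_i(\Gamma,V)=0$ for every congruence subgroup $\Gamma\subset\SL_r(\cO_S)$.
\end{thm}

\begin{proof}
The second claim follows from the first by Hochschild-Serre. We may assume that $L$ is finitely generated. Split $J$ into sets $J_v$, $v\in S$, of size $(r-1)^2$. Choose $f_v\in K$ whose only pole is $v$. The $\iota_j(f_v)$, for $v\in S$ and $j\in J_v$, are algebraically independent. So $L$ embeds in $\Omega$ in such a way that they all have absolute value $>1$. We extend scalars to $\Omega$.

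Each $\iota_j$ now extends continuously to some completion of $K$, and this is $K_v$ for $j\in J_v$. Thus $V$ extends to a representation $\rho$ of $G(\Ad)$ as in \S3. Write $V=\bigotimes_{v\in S}V_v\otimes V'$, where $V_v$ collects the factors at $v$. Each $V_v$ satisfies the hypotheses of \S4.2.

Fix a component $\cB$ of $\cX$. Its stabilizer $\Gamma=\Gamma_g$ is a lattice in $\cG_S:=\prod_{v\in S}\SL_r(K_v)$, and it preserves a norm on $V'$. Define tame chains on $\cB$ as before. Call a tame chain \textit{shallow} if its terms of norm $\ge e^{-R}$ have depth $o(R)$. Shallow chains form a $\Gamma$-subcomplex $\hC^{\mathrm{sh}}\subset\hC(\cB,V)$.

\underline{\textit{Claim 1.}} If $b$ is tame, then $gb$ is shallow for almost all $g\in\cG_S$.

Here $\cG_S$ acts trivially on $V'$. Let $g$ range over a compact set. This set maps to $\Gamma\backslash\cG_S$ with bounded multiplicity. By \eqref{E:tail}, the set of $g$ with $\delta(g\sigma)\ge t$ has measure $\le ce^{-\varepsilon t}$, uniformly in the cell $\sigma$. The chain $b$ has polynomially many terms of norm $\ge e^{-R}$. By Borel-Cantelli, their translates have depth $O(\log R)$ for almost all $g$.

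\underline{\textit{Claim 2.}} The map $P_\bullet\otimes_\Gamma(C(\cB)\otimes V)\to P_\bullet\otimes_\Gamma\hC^{\mathrm{sh}}$ is zero on homology in degrees $<d$.

By Proposition \ref{P:homotopy}, each $\alpha_v$ is homotopic to a chain map that vanishes in degrees $<r-1$. So $\bigotimes_v\alpha_v$ is homotopic to a chain map that vanishes in degrees $<d$. Compose with the Alexander-Whitney map and tensor with $V'$. We get an equivariant quasi-isomorphism $\alpha:E(\cG_S)\otimes V\to C(\cB)\otimes V$. We also get a measurable equivariant map $\eta$ to tame chains, with $\alpha=\partial\eta+\eta\partial$ in degrees $<d$.

Let $u_1,u_2,\ldots$ be independent Haar random elements of $\prod_v\SL_r(\cO_v)$. Let $E'$ be the chain complex of the infinite join $\Gamma*\Gamma*\cdots$, which is a free resolution of $\ZZ$ over $\Gamma$. Map it to $E(\cG_S)$ by sending $\gamma$ in the $n$-th factor to $\gamma u_n$. Each simplex goes to a tuple $(g_0,\ldots,g_j)$ whose law is absolutely continuous. We have
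\[\eta\big((g_0,\ldots,g_j)\otimes w\big)=g_0\,\eta\big((1,g_0^{-1}g_1,\ldots,g_0^{-1}g_j)\otimes g_0^{-1}w\big).\]
By Claim 1, applied for a basis of $V$, and by Fubini's theorem, this chain is almost surely shallow for all $w$. There are countably many simplices. So for some choice of the $u_n$, the map $\eta$ takes $E'\otimes V$ into $\hC^{\mathrm{sh}}$. Since $\alpha$ remains a quasi-isomorphism on $E'\otimes V$, Claim 2 follows.

Now let $z$ be a cycle of degree $i<d$ on this component. Write $z=\partial b$ with $b$ shallow. Let $b_R$ be the finite sum of the terms of $b$ of norm $\ge e^{-R}$. Then
\[z_R:=z-\partial b_R=\partial(b-b_R)\]
is a finite cycle homologous to $z$, of norm $\le ce^{-R}$ and depth $o(R)$. A linear form $\lambda$ as in Corollary \ref{C:growth} satisfies $|\lambda(z)|=|\lambda(z_R)|\le c^{o(R)}e^{-R}$ for all large $R$. So $\lambda$ vanishes on every component. By that corollary, $H_i(U_S(N),V)=0$ for $i<d$.
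\end{proof}

\section{The ordinary part and surjectivity}

Fix a place $x$ outside $S$ and $N$. Let $I\subset G(\cO_x)$ be the upper triangular Iwahori subgroup, and let $U\subset U_S(N)$ be the subgroup with factor $I$ at $x$. The Iwahori-Hecke algebra acts on the finite dimensional spaces
\[M_i:=H_i(U,k),\qquad i<d.\]
We write $T_w$ for the operator of the double coset $IwI$. For non-constant $\epsilon\in\{0,1\}^r$ put $t_\epsilon:=\diag(\varpi_x^{-\epsilon_1},\ldots,\varpi_x^{-\epsilon_r})$.

\begin{prop}\label{P:ordinary}
Every $T_{t_\epsilon}$ is nilpotent on $M_i$ for $i<d$.
\end{prop}

\begin{proof}
Put $t=t_\epsilon$, and suppose that $i<d$ is minimal such that $T_t$ is not nilpotent on $M_i$. Choose a set $Y$ of more than $d$ places outside $S$, $N$ and $x$. Choose a common system of eigenvalues $u\ne0$ and $t_{y,a}$ of $T_t$ and the $T_{y,a}$ on $M_i$. For coefficients $M$, let $\cK'(M)$ be the Koszul complex of $T_t-u$ and the $T_{y,a}-t_{y,a}$ on $C(U,M)$. Then $H_j(\cK'(k))$ vanishes for $j<i$ and is non-zero for $j=i$. By Corollary \ref{C:finite} it is finite dimensional for $j\le d$.

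Let $R:=k[[z_1,\ldots,z_m]]$, where $m$ is divisible by $|k(x)^\times|$. Define $\iota_j:\cO_x=k(x)[[\varpi_x]]\to R$ by $\varpi_x\mapsto z_j$. Let $b$ be the number of zeros in $\epsilon$, and put
\[V:=\bigotimes_{j=1}^m\Big({\textstyle\bigwedge^b}R^r\Big)\circ\iota_j.\]
This is a module over the monoid of $r\times r$ matrices over $\cO_x$. So $T_t$ acts on $C(U,V)$ by
\[g\otimes w\longmapsto\sum_{t'\in ItI/I}gt'\otimes t'^{-1}w.\]

On $V\otimes_Rk$, both $I$ and $t^{-1}$ act by triangular matrices. The element $t^{-1}$ acts by zero on all graded lines but one. On the remaining line $t^{-1}$ acts trivially, and so does $I$, by the choice of $m$. On the other lines $T_t-u$ is invertible. Hence $\cK'(V)\otimes_Rk$ has the same homology as $\cK'(k)$.

The complex $\cK'(V)$ consists of free $R$-modules. By Corollary \ref{C:finite}, its homology is finitely generated in degrees $\le d$. By Nakayama's lemma its lowest homology is $M:=H_i(\cK'(V))\ne0$. Moreover $M\otimes_Rk\simeq H_i(\cK'(k))$, and $\operatorname{Tor}_1^R(M,k)$ is a quotient of $H_{i+1}(\cK'(k))$. So $M$ has a presentation whose size is bounded independently of $m$. Apply Krull's height theorem to its Fitting ideal. We find a prime $\mathfrak p$ in the support of $M$ of height at most $n$, where $n$ does not depend on $m$.

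Let $L$ be the fraction field of $R/\mathfrak p$. Then $H_i(\cK'(V)\otimes L)=M\otimes L\ne0$. Hence $H_j(U,V\otimes L)\ne0$ for some $j\le i$. By Hochschild-Serre, the same holds with $U$ replaced by $U_S(N+x)$.

This smaller group acts trivially on the factors with $z_j=0$ in $L$. For the other factors, $\iota_j$ extends to an embedding of $K_x$, and the action of $\Gamma_g$ is conjugate to the one through $\iota_j|_K$. The prime $\mathfrak p\cap k[z_1,\ldots,z_m]$ has height $\le n$. So $m-n$ of the $z_j$ are algebraically independent in $L$. Each of the other $n$ embeddings is a Frobenius twist of at most one of these. Thus at least $m-2n$ of the independent embeddings are isolated. For large $m$ our coefficients are therefore a sum of copies of a generic representation. This contradicts Theorem \ref{T:generic}.
\end{proof}

Let $\Delta=\{s_0,\ldots,s_{r-1}\}$ be the set of simple affine reflections. Let $\cH$ be the $k$-algebra generated by the $T_s$, $s\in\Delta$, so that $T_s^2=-T_s$. For $J\subset\Delta$ let $\chi_J$ be the character of $\cH$ with $T_s\mapsto-1$ for $s\in J$, and $T_s\mapsto0$ otherwise.

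\begin{lem}\label{L:constituents}
For $i<d$, every simple $\cH$-subquotient of $M_i$ is a character $\chi_J$ with $J\ne\Delta$.
\end{lem}

\begin{proof}
Choose $n$ with $T_{t_\epsilon}^n=0$ on $M_i$ for all $\epsilon$. Let $e$ be a point of the base alcove, and let $w$ be a sufficiently long element of the affine Weyl group. The coordinates of $we$, sorted by size, then have a jump of at least $n+2$. Let $\epsilon$ mark the coordinates above the jump.

Each root either takes the same value at $e$ and $e+n\epsilon$, or its value at $e+n\epsilon$ lies between those at $e$ and $we$. So $\ell(w)=n\ell(t_\epsilon)+\ell(t_\epsilon^{-n}w)$. Hence $T_w=0$ on $M_i$.

Given a vector $f\ne0$ in a simple subquotient, choose $w$ of maximal length with $T_wf\ne0$. Each $T_s$ acts on $T_wf$ by $0$ or $-1$. So the subquotient is some $\chi_J$. We have $J\ne\Delta$, since no $T_w$ vanishes on $\chi_\Delta$.
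\end{proof}

\begin{prop}\label{P:surjective}
For $i<d$, the map $H_i(U_S(N),k)\to H_i(U_{S\cup\{x\}}(N),k)$ is surjective. All $T_{x,a}$, $0<a<r$, are nilpotent on its kernel.
\end{prop}

\begin{proof}
For $J\subsetneq\Delta$ let $e_J$ be the sum of the $T_w$ over the finite group generated by $J$. The index of $I$ in the corresponding parahoric subgroup is $1$ modulo $p$. So $e_J$ is idempotent, and $e_JM_j$ is the homology at this parahoric level. The action of $G^0_x$ on $\cB_x$ gives a spectral sequence converging to $H_*(U_{S\cup\{x\}}(N),k)$. Its $j$-th row is $\mathfrak c(M_j)$, where
\[\mathfrak c_n(M):=\bigoplus_{|J|=r-1-n}e_JM.\]

The functor $\mathfrak c$ is exact. We have $\chi_{J'}(e_J)=1$ if $J\cap J'=\emptyset$, and $\chi_{J'}(e_J)=0$ otherwise. So $\mathfrak c(\chi_\emptyset)$ is the chain complex of a simplex. For $\emptyset\ne J'\ne\Delta$, the complex $\mathfrak c(\chi_{J'})$ is indexed by all subsets of $\Delta\setminus J'$, and is acyclic. By Lemma \ref{L:constituents}, the rows $j<d$ have homology only for $n=0$.

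Hence the target of our map is $H_0(\mathfrak c(M_i))$, and its dimension is the multiplicity of $\chi_\emptyset$ in $M_i$. The source is $e_0M_i$, where $e_0:=e_{\Delta\setminus\{s_0\}}$. The map $e_0M\to H_0(\mathfrak c(M))$ is surjective for every constituent $M$ of $M_i$. By exactness it is surjective for $M_i$.

Let $M'$ be the kernel of $M_i\to H_i(U_{S\cup\{x\}}(N),k)$. It is stable under the whole Iwahori-Hecke algebra, and the $T_s$ vanish on $M_i/M'$. By comparing dimensions, $\chi_\emptyset$ does not occur in $M'$. The kernel in the proposition is $e_0M'$.

Let $\Pi$ be the element that shifts the lattice chain of $I$ by one step. Then $T_{x,a}=e_0T_{\Pi^a}e_0$, because the number of complete flags through a given subspace is $1$ modulo $p$. Consider a layer of the $\cH$-socle filtration of $M'$. On it, $e_0$ is the projection to the $\chi_{\{s_0\}}$-part. Since $\Pi$ rotates $\Delta$, the operator $T_{\Pi^a}$ moves this part into the kernel of $e_0$. So $T_{x,a}$ vanishes on each layer.
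\end{proof}

\section{The stable and unstable complexes, and injectivity}

It remains to show that, for almost all $x$, the operators $T_{x,a}$ have no common kernel. In this section $U=U_S(N)$. For an effective divisor $D$ prime to $N$ put $T_{D,a}:=\prod_xT_{x,a}^{\ord_xD}$.

Fix $v_0\in S$. Let $n\ge1$, and let $\Lambda\subset H^0(C,\cO_C(nv_0-N))$ be an $\FF_q$-subspace. For $f\in1+\Lambda$, the divisor $D(f):=\Div(f)+nv_0$ is effective and prime to $N$. Put
\[\Theta_a:=\sum_{f\in1+\Lambda}T_{D(f),a},\qquad0<a<r.\]

\begin{prop}\label{P:theta}
If $\dim\Lambda$ exceeds a constant that depends only on $U$ and $i$, then $\Theta_1\cdots\Theta_{r-1}$ is nilpotent on $H_i(U,k)$.
\end{prop}

\begin{proof}
As in \cite{bv}, call a cell \textit{stable} if its stabilizer in $G(K)$ is trivial. Let $\cX^{\mathrm{un}}$ be the subcomplex of the other cells. An automorphism of a vector bundle that is trivial modulo $N$ is unipotent, since its characteristic polynomial is constant. So stabilizers are finite $p$-groups. The rule $\sigma\mapsto(K^r)^{\Stab(\sigma)}$ is therefore an equivariant map of posets from $\cX^{\mathrm{un}}$ to the Tits building $\cT$ of $K^r$; cf.~\cite[\S4.2]{bv}. Hence $\cX^{\mathrm{un}}\to\cX$ factors through $\cT\times\cX$.

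Let $C^{\mathrm{st}}$ be the complex of $G(K)$-coinvariants of $C(\cX,k)/C(\cX^{\mathrm{un}},k)$. It follows that in
\begin{equation}\label{E:sequence}
H_i\big(G(K),C(\cT)\otimes k[\bG/U]\big)\longrightarrow H_i(U,k)\longrightarrow H_i(C^{\mathrm{st}})
\end{equation}
the kernel of the second map lies in the image of the first. The first map is Hecke equivariant. So the proposition follows from the next two claims.

\underline{\textit{Claim 1.}} The second map in \eqref{E:sequence} vanishes on $\Theta_1H_i(U,k)$.

For a cell $\sigma$, let $Z_D\sigma$ be the sum of all cells of the same type and with the same data at $N$, whose lattices at each place $x$ contain the corresponding lattices of $\sigma$ with colength $\ord_xD$.

This is a chain map modulo $p$. Indeed, let $(L_j)$ be the chain of $\sigma$ at $v\in S$, and suppose that the new lattices $L'_j$ are given for $j\not\equiv l\pmod r$. Let $l^-<l<l^+$ be the neighbouring indices. The choices for $L'_l$ are the subspaces of dimension $l-l^-$ in $L'_{l^+}/L'_{l^-}$ that contain the image of $L_l$. This image has dimension $\le l-l^-$. So the choices form a non-empty Grassmannian, and their number is $1$ modulo $p$.

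A module of finite length over $\cO_x$ has a number of composition series that is $1$ modulo $p$. The same congruence holds for the number of overlattices of given colength. Hence $Z_D$ induces $T_{D,1}$ on $k[\bG/U]$, and thus on $H_i(U,k)$.

Let $\sigma$ be any cell and $\sigma'$ a stable cell of the same type. We count the terms of $\sum_fZ_{D(f)}\sigma$ in the orbit of $\sigma'$, assuming that there is one. Put $e:=n\deg v_0$. Lift the two cells to $G(\Ad)/U_\tau$ so that the bundles $E,E'$ at corresponding vertices satisfy $\deg E'-\deg E=e$.

Consider the matrices $\gamma$ over $K$ that map each lattice of $\sigma$ into that of $\sigma'$ and respect the level structures. They form an affine space over $\FF_q$. Its direction is the space of sections of a subsheaf of $\mathcal{H}om(E,E')$ of bounded colength. By Riemann-Roch its dimension is at least $re-c$, where $c$ depends only on $U$. Each such $\gamma$ is invertible, and $\gamma^{-1}\sigma'$ occurs in $Z_D\sigma$ for a unique $D$. Distinct $\gamma$ give distinct cells, because $\sigma'$ is stable.

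Suppose that $\gamma_0$ gives $D=D(f_0)$, and put $f_\gamma:=f_0\det\gamma/\det\gamma_0$. Then $\gamma$ gives $D=\Div(f_\gamma)+nv_0$, and $f_\gamma\equiv1\pmod N$. So we are counting the $\gamma$ with $f_\gamma\in1+\Lambda$. The function $f_\gamma$ lies in $H^0(C,\cO_C(nv_0))$, which has dimension $\le e+1$. The condition thus consists of at most $e+1-\dim\Lambda$ equations of degree $\le r$. By the Chevalley-Warning theorem, the number of solutions is divisible by $p$ once $r\dim\Lambda>r+c$. This proves Claim 1.

\underline{\textit{Claim 2.}} If $\dim\Lambda>i$, then $\Theta_1\cdots\Theta_{r-1}$ is nilpotent on the first group in \eqref{E:sequence}.

The terms of $C(\cT)$ are induced from stabilizers $Q\subset G(K)$ of flags. Let $W$ be a member of the flag, of dimension $a$, and let $A:=\Hom(K^r/W,W)\trianglelefteq Q$. By the Hochschild-Serre spectral sequence, it suffices to show that $\Theta_a$ vanishes on $H_*(Q/A,H)$, where
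\[H:=H_j(A,k[\bG/U])=\bigoplus_gH_j(A_g,k),\qquad j\le i.\]
Here the sum runs over the $A$-orbits, and $A_g$ is the stabilizer. By strong approximation, these are also the orbits of $A\otimes_K\Ad$.

Let $x$ lie outside $S$ and $N$, and let $\overline W$ be the image of $L_x\cap W$ in $\overline L:=L_x/\varpi_xL_x$. The group $A_g$ permutes the terms of $T_{x,a}(gU)$ through the full group $\Hom(\overline L/\overline W,\overline W)$. The only fixed $a$-dimensional subspace is $\overline W$. The other orbits contribute transfers, which vanish by Lemma \ref{L:abelian}(ii). So on $H$ the operator $T_{x,a}$ is induced by the modification \eqref{E:modify} along $W$.

Choose a complement to $W$, and let $z(t)$ act by $t$ on $W$ and by $1$ on the complement. On the set of orbits, $T_{x,a}$ acts as $z(\varpi_x^{-1})$. This also holds for $x\in S$. Unit ideles congruent to $1$ modulo $N$ act trivially on the orbits through $z$, by the Iwasawa decomposition. Hence $z(f)T_{D(f),a}$ takes the orbit of $g$ to that of $g':=z(\varpi_{v_0}^{-n})g$, which does not depend on $f$.

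We have $A_{g'}=A_g$, since $v_0\in S$. The resulting endomorphism of $H_j(A_g,k)$ is induced by multiplication by $f$ on the $\cO_S$-module $A_g$. By Lemma \ref{L:abelian}(i) and \eqref{E:sum},
\[\sum_{f\in1+\Lambda}z(f)\,T_{D(f),a}=0\quad\text{on }H.\]
Finally, $z(f)$ is central in $Q/A$, and so it acts trivially on $H_*(Q/A,H)$. This proves Claim 2.
\end{proof}

\begin{cor}\label{C:nonzero}
Let $(t_{x,a})$ be the eigenvalues of a common eigenvector of all $T_{x,a}$ in $H_i(U,k)$. Then only finitely many $x$ satisfy $t_{x,1}=\ldots=t_{x,r-1}=0$.
\end{cor}

\begin{proof}
Suppose that there are infinitely many. Let $w$ be an integer larger than the constant in Proposition \ref{P:theta}. Choose distinct such places $x_b$ for all $0\ne b\in\FF_q^w$. By the Chinese remainder theorem there are $f_1,\ldots,f_w\in\cO_{\{v_0\}}$, divisible by $N$, such that $1+\sum_lb_lf_l$ vanishes at $x_b$ for every $b\neq0$.

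The $f_l$ span a space $\Lambda$ of dimension $w$. Choose $n$ larger than their pole orders. On the eigenvector, only $f=1$ contributes to $\Theta_a$. So $\Theta_a$ has eigenvalue $t_{v_0,a}^n$. This is non-zero because $v_0\in S$, which contradicts Proposition \ref{P:theta}.
\end{proof}

We can now prove the main result.

\begin{thm}\label{T:main}
Let $S'\supset S$ be a finite set of places prime to $N$. For $i<d$, the map
\[H_i(\Gamma_S(N),\FF_p)\longrightarrow H_i(\Gamma_{S'}(N),\FF_p)\]
is surjective. There is a finite set $\Sigma$, independent of $S'$, such that it is bijective whenever $S'\setminus S$ avoids $\Sigma$.
\end{thm}

\begin{proof}
After extending scalars to $k$, the map is a direct summand of the map $H_i(U_S(N),k)\to H_i(U_{S'}(N),k)$. Adding one place at a time, Proposition \ref{P:surjective} gives surjectivity.

Only finitely many eigensystems occur in $\bigoplus_{i<d}H_i(U_S(N),k)$. Let $\Sigma$ consist of the places in $N$ and of the places $x$ at which one of these systems has $t_{x,1}=\ldots=t_{x,r-1}=0$. This set is finite by Corollary \ref{C:nonzero}.

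Let $x\notin S\cup\Sigma$. The kernel in Proposition \ref{P:surjective} is Hecke stable. If it were non-zero, it would contain an eigenvector killed by all $T_{x,a}$. So it is zero. The resulting isomorphism commutes with the Hecke operators at the other places. Hence we can repeat the argument for $S\cup\{x\}$, with the same degrees $i<d$ and the same set $\Sigma$.
\end{proof}

\begin{cor}
Let $i<d$.
\begin{itemize}
\item[(i)] For $x\notin S\cup\Sigma$, the Hecke operator of any element of $\SL_r(K_x)$ acts on $H_i(\Gamma_S(N),\FF_p)$ by its degree.
\item[(ii)] Every class in $\varinjlim_NH^i(\Gamma_S(N),\FF_p)$ is fixed by $\SL_r(K_x)$ for almost all $x$.
\item[(iii)] Let $\overline\Gamma\subset\SL_r(\cO_S/N)$ be a subgroup, $M$ an $\FF_p[\overline\Gamma]$-module, and $\Gamma_{S'}$ the preimage of $\overline\Gamma$ in $\SL_r(\cO_{S'})$. If $S'\setminus S$ avoids $\Sigma$, then $H_i(\Gamma_S,M)\to H_i(\Gamma_{S'},M)$ is bijective.
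\end{itemize}
\end{cor}

\begin{proof}
(i) The projection to $\bG/U_{S\cup\{x\}}(N)$ identifies all terms of such a Hecke operator. (ii) A class of level $N$ extends to $\Gamma_{S\cup\{x\}}(N)$ for almost all $x$. Its image in the limit is then fixed by the closure of this group in the adeles outside $S$. The closure contains $\SL_r(K_x)$ by strong approximation. (iii) By Theorem \ref{T:main}, the two Hochschild-Serre spectral sequences agree in all rows $j<d$.
\end{proof}

\end{document}
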